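\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\imp}{\supset}
\newcommand{\two}{\mathbf 2}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\pars}{\operatorname{par}}
\newcommand{\rep}{\mathrel{\triangleleft}}

\begin{document}

\title{Counting Proofs in Minimal Logic with Disjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we show that the number of proofs of a formula of minimal propositional logic is computable, where proofs are taken modulo $\beta\eta$-equality with the full $\eta$-law for disjunction. In particular, it is decidable whether a simple type with sums has finitely many inhabitants. This extends the counting theorem of Ben-Yelles from implication to the language $\top,\land,\lor,\imp$.

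The first part of the argument is a pumping theorem: a canonical proof which is deep enough gives rise to infinitely many others.

The second part computes a bound on the size of the smallest deep proof. For this we replace pending case analyses by variables and we apply Dickson's lemma.
\end{abstract}

\section{Introduction}

Proof theory treats proofs as mathematical objects, and one of the first things to ask about a class of objects is how many of them there are. The answer depends on when two proofs are considered the same. In constructive logic there is a standard choice: proofs are typed $\lambda$-terms modulo $\beta\eta$-equality or, equivalently, morphisms of a free category~\cite{LS}. We write $\#F\in\mathbb N\cup\{\infty\}$ for the number of proofs of a formula $F$ in this sense.

For implication alone the problem is well understood. Ben-Yelles~\cite{BY} showed in 1979 that $\#F$ is computable (see \cite[Chapter~8]{Hindley}), and Hirokawa~\cite{Hirokawa} proved that deciding whether $\#F=\infty$ is PSPACE-complete. Both results use the description of proofs by normal forms.

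Disjunction changes the problem, because its $\eta$-law allows case analyses to be moved, repeated and erased. Equality of two given proofs was shown to be decidable by Ghani~\cite{Ghani} and by Altenkirch, Dybjer, Hofmann and Scott~\cite{ADHS}, and in the presence of the empty type by Scherer~\cite{Scherer}. Extensional normal forms are available~\cite{ADHS,BDF} and have been used in program synthesis~\cite{SKP}. Enumerating them, however, does not tell us when the list is complete.

The closest earlier result on counting is due to Scherer and R\'emy~\cite{SR}, who give an algorithm to distinguish between zero, one and at least two proofs. Pistone and Tranchini~\cite{PT} obtain sufficient conditions for finiteness from type isomorphisms. Wells and Yakobowski~\cite{WY} count derivations, and Esp\'\i rito Santo, Matthes and Pinto~\cite{EMP} decide whether there are finitely many focused derivations. In these two works derivations are not identified by the full $\eta$-law. As far as we know, it has remained open whether $\#F$ is computable, and whether its finiteness is decidable, for formulas with disjunction. We answer both questions positively.

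\begin{figure}[t]
\[
\begin{array}{r@{\;=\;}l|l}
F_1 & \big(a\land(a\imp a)\land(a\imp\two)\land b\big)\imp b & 1\\[2pt]
F_2 & \big(a\land(a\imp a)\land(a\imp\two)\big)\imp\two & \infty\\[2pt]
F_3 & \big(((a\imp\two)\imp\two)\land(a\imp\two)\big)\imp\two & 2^{16}\\[2pt]
F_4 & \big(((a\imp\two)\imp\two)\land((a\land a)\imp\two)\big)\imp\two & \infty\\[2pt]
G_{k,l} & \big(a^k\land(a\imp\bigvee_{i=1}^l b_i)\land(\bigwedge_{i=1}^l b_i\imp c)\land c\big)\imp c
& \begin{array}{@{}ll}1&\mbox{if }k<l\\ 2^{l!}&\mbox{if }k=l\end{array}
\end{array}
\]
\caption{Some formulas and their numbers of proofs (see Example~\ref{ex:counts}). Here $\two=\top\lor\top$, $l\geq2$, and $a^k$ is the conjunction of $k$ copies of $a$.}
\label{fig:intro}
\end{figure}

\textbf{The effects of disjunction.}
Figure~\ref{fig:intro} shows three difficulties. A derivation of $F_1$ may perform arbitrarily many different tests, but none of them can affect its result, whereas in $F_2$ each of them can. Derivations of $F_3$ and $F_4$ may both nest their first hypothesis to any depth, but only for $F_4$ does this keep producing new proofs. Finally, $G_{k,l}$ acquires its second proof with the $l$-th copy of a hypothesis. Thus contexts cannot be treated as sets, nor as multisets truncated at a constant independent of the formula.

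\textbf{Pumping canonical proofs.}
We work with a variant of the normal forms of~\cite{ADHS}. The body of an abstraction is a \emph{table}, that is, a function of the outcomes of finitely many tests. We identify three kinds of repetition in a normal form, each of which can be iterated. The first is the one used by Ben-Yelles. The other two involve tests. To iterate them we \emph{graft} a new test onto a table while keeping everything the table already contains. A normal form without any such repetition has depth less than an explicit number $d$.

\textbf{Finding a deep proof.}
It remains to decide whether a normal form of depth at least $d$ exists. We cannot simply replace subterms by smaller ones, since two tests might become equal when the proof needs them to have different outcomes. We show that sufficiently many distinct small tests are always available, using the pumping theorem to produce them. This gives a finite check which certifies that a number $K$ bounds the size of the witnesses we need. By Dickson's lemma, some $K$ passes the check.

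\textbf{Outcomes of the paper.}
We give an algorithm which computes $\#F$ for every formula $F$ of minimal logic, and which lists the proofs of $F$ when they are finitely many. We also show that a finite $\#F$ is bounded by a tower of exponentials of elementary height. We do not treat the rule \emph{ex falso}, and we do not determine the complexity of deciding finiteness.

\textbf{Organisation of the paper.}
In Section~\ref{sec:prelim} we fix the calculus and recall the results we use; in Section~\ref{sec:tables} we define tables and grafting; in Section~\ref{sec:canon} we show that proofs correspond to closed values; in Section~\ref{sec:thin} we prove the pumping theorem; in Section~\ref{sec:subst} we bound the size of witnesses, and in Section~\ref{sec:count} we derive the counting algorithm.

\section{Preliminaries on minimal logic}\label{sec:prelim}

Formulas are built from atoms $a,b,\dots$ by the grammar
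\[
A,B::=a\mid\top\mid A\land B\mid A\lor B\mid A\imp B .
\]
Minimal logic has no rule for falsum, which is therefore one of the atoms. A \emph{proof} of $F$ is a closed term of type $F$ in the simply typed $\lambda$-calculus with unit, products, sums and functions. The $\eta$-law for sums is
\[
t[t'/z]\;=\;\mathsf{case}\ t'\ \mathsf{of}\ \big(\mathsf{inl}\,x\mapsto t[\mathsf{inl}\,x/z]\ \big|\ \mathsf{inr}\,y\mapsto t[\mathsf{inr}\,y/z]\big),
\]
and $\#F$ is the number of $\beta\eta$-classes of proofs of $F$.

A \emph{set model} assigns a set to each atom. The connectives are interpreted by a singleton, cartesian product, disjoint union and the full function space.

\begin{theorem}\label{thm:known}
Let $t$ and $t'$ be proofs of $F$.
\begin{enumerate}
\item They are $\beta\eta$-equal iff they have the same denotation in every set model.
\item There is a cut-free derivation of $\vdash F$ in the intuitionistic sequent calculus, with atomic axioms, which has the denotation of $t$ in every set model.
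\end{enumerate}
\end{theorem}

The first item is due to Dougherty and Subrahmanyam~\cite{DS}, and we use it in the form given by Scherer~\cite{Scherer}.\footnote{The calculus of \cite{Scherer} also has an empty type. This adds no equations between our terms. Indeed, adjoining a strict initial object to a cartesian closed category with binary coproducts gives a bicartesian closed category, and the inclusion is faithful and preserves the structure.} The second is cut-elimination~\cite{TS}, whose steps preserve denotations. We also use Dickson's lemma~\cite{Dickson}: every subset of $\mathbb N^r$ has finitely many minimal elements for the componentwise order.

\begin{notation}
We fix a formula $F$ with $n$ occurrences of subformulas. All types below are subformulas of $F$. When we call a number or a function computable, the algorithm takes $F$ as an additional input.
\end{notation}

A \emph{prime} is an atom or an implication. Each formula has a non-empty finite set of \emph{shapes}, and each shape carries a list of primes:
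\begin{itemize}
\item $\top$ has one shape, with the empty list;
\item a prime $P$ has one shape, with the list $(P)$;
\item a shape of $A\land B$ is a pair of a shape of $A$ and a shape of $B$, with the concatenated list;
\item the set of shapes of $A\lor B$ is the disjoint union of those of $A$ and of $B$.
\end{itemize}
A formula has at most $2^n$ shapes, and the lists have length at most $n$. In a set model we write the elements of $\sem A$ as tuples $(m;\delta_1,\dots,\delta_k)$, where $m$ is a shape and $\delta_j$ is an element of its $j$-th prime. An implication $A\imp B$ is \emph{branching} if $B$ has at least two shapes.

\section{Tables}\label{sec:tables}

In this section we define the syntax of canonical proofs and the operations we perform on it. A test is called a query. The $j$-th variable bound in the branch $m$ of a case analysis on $q$ is written $q.m.j$, so that it does not depend on where the analysis is performed.

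\begin{definition}
We take infinitely many \emph{name variables} $x,y,\dots$ of each prime type, and infinitely many \emph{query variables} $u,\dots$ of each branching type. \emph{Objects} are defined inductively, up to renaming of bound variables.
\begin{itemize}
\item A \emph{query} of branching type $A\imp B$ is a query variable of this type, or $e(w)$ with $e$ a head of type $A\imp B$ and $w$ a value of type $A$. Its \emph{outcomes} are the shapes of $B$.
\item A \emph{name} is a name variable, or $q.m.j$ with $m$ an outcome of the query $q$. The type of $q.m.j$ is the $j$-th prime of $m$.
\item A \emph{head} is a name, or $e(w).j$ with $e$ a head of non-branching type $A\imp B$ and $w$ a value of type $A$. The type of $e(w).j$ is the $j$-th prime of the shape of $B$.
\item A \emph{value} of type $A$ is a tuple $(m;v_1,\dots,v_k)$ with $m$ a shape of $A$. The type of $v_j$ is the $j$-th prime of $m$. If this prime is an atom then $v_j$ is a head, and otherwise it is an abstraction.
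\item An \emph{abstraction} of type $A\imp B$ is a family $\langle\lambda\bar x_m.\varphi_m\rangle_m$ indexed by the shapes of $A$. Here $\bar x_m$ is a list of distinct name variables typed by the list of $m$, and $\varphi_m$ is a table of type $B$.
\item A \emph{table} of type $B$ is given by a finite set of queries and a function from their joint outcomes to values of type $B$, which depends on each of these queries.
\end{itemize}
\end{definition}

An \emph{oracle} assigns an outcome to every query. We regard a table as a function on oracles which is determined by finitely many queries. Objects other than tables are \emph{ordinary}.

The \emph{children} of an ordinary object are its immediate constituents; in particular, $q$ is the child of $q.m.j$. The children of a table are the queries on which it depends and the values it takes, each counted once. This defines the syntax tree of an object. Its height is the \emph{depth} of the object, and its number of nodes is the \emph{size}. We say that $o'$ \emph{occurs} in $o$, or that $o$ \emph{contains} $o'$, if $o'$ is found at a node of $o$, possibly the root, and no free variable of $o'$ is bound above that node.

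The \emph{parameters} of an ordinary object $o$ are the names having an occurrence in $o$ which is not inside an occurrence of another name. By convention, a query variable is its own only parameter. We write $\pars(o)$ for the set of parameters. Every query has at least one parameter.

\begin{definition}
A \emph{decision tree} is a finite tree whose inner nodes are labelled by queries, with one edge for each outcome, and whose leaves are labelled by values of a common type. It computes a table in the obvious way. The name $q.m.j$ is \emph{established} at a node if the path to that node leaves a node labelled $q$ by the edge $m$. The tree is \emph{over} a set $S$ if every parameter of every label belongs to $S$ or is established at the node of that label.

Let $X$ be a set of variables, and call an object \emph{local} if it has a free variable in $X$. An \emph{$X$-tree} is a decision tree whose queries are all local and which is over a set of variables and non-local names. An \emph{$X$-table} is a table computed by an $X$-tree. Its \emph{parameters} are those parameters of its children which are variables or are non-local.
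\end{definition}

From now on objects are required to be \emph{well-formed}: in every abstraction, at any depth, $\varphi_m$ is an $\bar x_m$-table. A table considered as an object comes with a set $X$ for which it is an $X$-table. The locality condition says, as in~\cite{ADHS}, that a test stays under a binder only if it mentions a variable of that binder.

\begin{lemma}\label{lem:reduced}
\leavevmode
\begin{enumerate}
\item In an $X$-tree, every local name $q.m.j$ occurring in a label is established at its node. Every local query occurring properly in a label is asked above it.
\item Every $X$-table is computed by a \emph{reduced} $X$-tree, that is, one whose labels are exactly the children of the table and in which no path repeats a query.
\item Every local query occurring in an $X$-table is one of its children.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The name lies in a parameter of the label. This parameter is local and is not a variable, so it is established, and we conclude by induction along the path. A proper occurrence of a query in an ordinary object is the child of a name, because the queries of inner tables contain bound variables.

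2. Take an $X$-tree for $\varphi$, and replace each repetition of a query by the subtree for its known outcome. Now the leaves carry exactly the values of $\varphi$, and every query on which $\varphi$ depends is a label.

Suppose that a local name $q.m.j$ is a parameter of a child $o$. The path of an oracle $\omega$ with $\omega(q)\neq m$ never meets the label $o$. Hence $\varphi(\omega)\neq o$ if $o$ is a value, and changing $\omega$ at $o$ does not change $\varphi(\omega)$ if $o$ is a query. If $\varphi$ did not depend on $q$, this would hold for all oracles, and $o$ would not be a child. So $q$ is a child.

Replace each node whose query is not a child by the subtree for its first outcome. The result computes $\varphi$, and it is an $X$-tree by the previous paragraph.

3. This follows from 1 and 2.
\end{proof}

It follows that well-formedness is decidable, and that the parameters of $\langle\lambda\bar x_m.\varphi_m\rangle_m$ are the members of the sets $\pars(\varphi_m)\setminus\bar x_m$.

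\begin{lemma}\label{lem:subst}
\leavevmode
\begin{enumerate}
\item Replacing the parameters of ordinary objects along an injective type-preserving map is an invertible operation. It preserves well-formedness and the syntax tree above the parameters. The same holds for $X$-tables, if local variables are sent to local variables and non-local names to non-local names. We call this a \emph{renaming}.
\item Let $q\neq q'$ be queries of the same type. The substitution $[q'/q]$ is injective on the objects in which $q'$ does not occur. If $q'$ contains $q$, then it is injective on all objects.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Choose the bound variables fresh. A name which does not lie in a parameter contains a bound variable or, in the case of a table, is local without being a variable. It keeps this property, so it is not identified with a new parameter. Thus the inverse map undoes the replacement, no children of a table are merged, and reduced trees are sent to reduced trees.

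2. By induction on objects, it suffices to exclude $o[q'/q]=q'$ for $o\neq q$. If $o$ contains $q$, then its image contains $q'$ properly. If it does not, then $o=q'$, which is impossible under either assumption.
\end{proof}

We use this lemma as follows. Suppose that $[q'/q]$ is injective on the objects occurring in a decision tree $T$. Then it acts as a renaming on every label other than $q$, and the children of the table computed by $T[q'/q]$ are the images of the children of the table computed by $T$. The same applies when we exchange the names $u.m.j$ with fresh variables.

Let $T$ be a reduced tree for $\varphi$. A node labelled $q$ is \emph{active} if the subtree rooted there computes a table which depends on $q$. Every query $q$ of $\varphi$ labels an active node: take two oracles which differ only at $q$ and give different values, and consider the node where their paths separate.

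\begin{lemma}[Grafting]\label{lem:graft}
Let $\beta$ be the path to an active node, labelled $q$, in a reduced tree for an $X$-table $\varphi$. Let $q^*$ be a local query of the type of $q$ which does not occur in $\varphi$. Let $\gamma$ be a possibly empty sequence of queries with outcomes such that:
\begin{enumerate}
\item[(a)] the queries of $\gamma$ are distinct, and they contain $q$ but not $q^*$;
\item[(b)] in the sequence $\beta\gamma q^*$, every parameter of a query is a variable, is non-local, or is established by an earlier step.
\end{enumerate}
Then there is an $X$-table $\varphi^*$ whose children include $q^*$ and all the children of $\varphi$. Each parameter of $\varphi^*$ is a parameter of $\varphi$, of $q^*$, or of a query of $\gamma$.
\end{lemma}
\begin{proof}
Let $T$ be the tree and $T_0$ the subtree at the active node. By Lemma~\ref{lem:reduced}, no query of $\beta$ contains $q$. Hence the queries of $\beta\gamma q^*$ are distinct.

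A query of $T_0[q^*/q]$ either contains $q^*$, or is a query of $T_0$ not containing $q$. In both cases it is not a query of $\beta\gamma$. So the table computed by $T_0[q^*/q]$ still depends on $q^*$ when restricted to the oracles which agree with $\beta\gamma$. Since $\varphi$ does not depend on $q^*$, the two tables differ at one of these oracles. Let $m$ be its outcome at $q^*$.

Consider the tree which asks the queries of $\beta\gamma$ in order, and then asks $q^*$. If all the outcomes agree with $\beta\gamma$ and $m$, it continues with $T_0[q^*/q]$. At the first disagreement it continues with $T$. This is an $X$-tree: the initial queries are covered by (b), the names established on $\beta$ are fixed by the substitution, and the image of a name established within $T_0$ is established within $T_0[q^*/q]$.

The table $\varphi^*$ of this tree coincides with $\varphi$ whenever the outcome of $q^*$ is not $m$. Therefore it has all the children of $\varphi$, and it depends on $q^*$ by the choice of $m$. The last claim holds because its children are labels of the tree.
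\end{proof}

\section{Canonical proofs}\label{sec:canon}

In this section we show that the proofs of $F$ correspond to the closed values of type $F$. This is a version of the normal form theorem of~\cite{ADHS}. We include a proof because our presentation is different. No query variables are used here.

Given a set model and an environment $\rho$ for the free variables, an object has a partially defined denotation. Applications, projections and tuples have their usual meaning. The name $q.m.j$ denotes the $j$-th entry of $\sem q$ if $\sem q$ has shape $m$, and is undefined otherwise. Let $\omega_\rho$ send each query to the shape of its denotation, or to its first outcome if the denotation is undefined. A table $\varphi$ denotes $\sem{\varphi(\omega_\rho)}$. An abstraction denotes the function $(m;\bar\delta)\mapsto\sem{\varphi_m}_{\rho[\bar x_m:=\bar\delta]}$, provided this function is total.

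\begin{lemma}\label{lem:toTerm}
For each ordinary object $o$ with parameters $s_1,\dots,s_k$ there is a $\lambda$-term $t(y_1,\dots,y_k)$ such that, in every set model, $\sem o=\sem t(\sem{s_1},\dots,\sem{s_k})$ whenever all $\sem{s_i}$ are defined.
\end{lemma}
\begin{proof}
By induction on depth. The only case of interest is that of an abstraction. We analyse the shape $m$ of the argument, and we read a reduced tree for $\varphi_m$ as a nested case analysis, in which each branch binds one variable for each name it establishes. Every parameter of a label is then one of the $s_i$, a member of $\bar x_m$, or a name bound in this way. The induction hypothesis provides terms for the labels.
\end{proof}

\begin{lemma}\label{lem:toValue}
For each proof of $F$ there is a closed value with the same denotation in every set model.
\end{lemma}
\begin{proof}
A \emph{pattern} for $A$ is a tuple $(m;e_1,\dots,e_l)$ of a shape of $A$ and heads of the primes it lists. Let $\mathcal D$ be a cut-free derivation of $A_1,\dots,A_k\vdash B$ with atomic axioms. Let $p_i$ be a pattern for $A_i$, and let $S$ be a finite set of names including the parameters of their heads. We construct, by induction on $\mathcal D$, a decision tree over $S$ whose table denotes $\sem{\mathcal D}(\sem{p_1},\dots,\sem{p_k})$ whenever the names in $S$ are defined. This suffices by Theorem~\ref{thm:known}, since a tree over $\emptyset$ is a single leaf with a closed value.

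For an axiom, the pattern is a value. The structural rules and the left rules for $\top$ and $\land$ rearrange patterns, and in the left rule for $\lor$ the pattern selects a premise. The right rule for $\top$ gives a leaf, and those for $\lor$ relabel leaves. For the right rule for $\land$, we attach the second tree to each leaf of the first and we pair the values.

For the left rule for $\imp$, let $e$ be the head of the principal formula. We extend each leaf $w$ of the tree for the left premise. If the type of $e$ is not branching, we continue with the tree for the right premise and the pattern $(m;e(w).1,\dots)$. Otherwise we ask $q=e(w)$, and below the edge $m$ we continue with the pattern $(m;q.m.1,\dots)$. In both cases the established names are added to $S$.

For the right rule for $A\imp B$, the induction hypothesis gives a tree $T_m$ over $S\cup\bar x_m$ for each shape $m$ of $A$, with $\bar x_m$ fresh. Call a query of $T_m$ \emph{outer} if it contains no variable of $\bar x_m$. We build a tree by asking, as long as possible, an outer query which has not been asked and whose parameters are in $S$ or established. At the end of a path $\beta$, we prune each $T_m$ from the root down, following the outcomes recorded by $\beta$. Every outer query met in doing so has been asked on $\beta$, because its parameters are in $S$ or are established by outer queries above it. The pruned tree is therefore an $\bar x_m$-tree. Let $\varphi_m$ be its table. We end $\beta$ with the value whose only component is $\langle\lambda\bar x_m.\varphi_m\rangle_m$. Its parameters are in $S$ or established on $\beta$. It has the required denotation because the denotation of an outer query does not depend on $\bar x_m$.
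\end{proof}

The next proof uses partial surjections in the manner of Friedman~\cite{Friedman}.

\begin{lemma}\label{lem:separate}
There is a set model in which distinct closed values of the same type have distinct denotations.
\end{lemma}
\begin{proof}
There is an oracle $\Omega$ with the following property. Let $\beta$ assign outcomes to finitely many queries, each containing a variable of a list $\bar x$, and let $Y$ be a finite set of variables. Then $\Omega$ extends $\beta[\bar y/\bar x]$ for some list $\bar y$ of distinct variables which are neither in $Y$ nor in $\beta$. Indeed, there are countably many such requirements. We meet them in turn, each time using variables which occur in no query decided so far.

Interpret an atom by the set of heads of that type. By induction on types, we define an element $e^\dagger$ for each head $e$, and a relation $\delta\rep v$ between elements and values or their components, such that each $\delta$ is related to at most one $v$.
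\begin{itemize}
\item At an atom, $e^\dagger=e$ and $\rep$ is equality.
\item A tuple is related to a value if they have the same shape and their entries are related.
\item We put $\delta\rep\langle\lambda\bar x_m.\varphi_m\rangle_m$ if $\delta(m;\bar y^\dagger)\rep\varphi_m[\bar y/\bar x_m](\Omega)$ for all $m$ and all lists $\bar y$ of distinct variables not free in the abstraction.
\item Let $e$ have type $A\imp B$ and let $\delta\rep w$. If the type is not branching, then $e^\dagger(\delta)=(m;(e(w).1)^\dagger,\dots)$ with $m$ the shape of $B$. Otherwise $e^\dagger(\delta)=(m;(q.m.1)^\dagger,\dots)$ with $q=e(w)$ and $m=\Omega(q)$. On other arguments $e^\dagger$ is arbitrary; all types are non-empty in this model.
\end{itemize}
For uniqueness at $A\imp B$, suppose that $\varphi_m\neq\varphi'_m$. They differ on some assignment of outcomes to their queries, which are all local. Hence $\varphi_m[\bar y/\bar x_m]$ and $\varphi'_m[\bar y/\bar x_m]$ differ at $\Omega$ for suitable $\bar y$, and we conclude by uniqueness at $B$.

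Call an object \emph{true} if $\Omega(q)=m$ for every name $q.m.j$ occurring in it. In the environment $\rho(x)=x^\dagger$, we claim that a true head $e$ denotes $e^\dagger$, that a true query $q$ denotes $(m;(q.m.1)^\dagger,\dots)$ with $m=\Omega(q)$, and that $\sem v\rep v$ for a true value or abstraction $v$. We proceed by induction on depth. All cases but that of abstractions are immediate. A true abstraction is defined by Lemma~\ref{lem:toTerm}, and at $(m;\bar y^\dagger)$ it returns the denotation of $\varphi=\varphi_m[\bar y/\bar x_m]$. Follow $\Omega$ in a reduced tree for $\varphi$. All labels on this path are true, so $\omega_\rho$ follows the same path and $\sem\varphi=\sem{\varphi(\Omega)}\rep\varphi(\Omega)$.

Closed values are true, so the lemma follows from uniqueness.
\end{proof}

Theorem~\ref{thm:known} and Lemmas~\ref{lem:toTerm}, \ref{lem:toValue} and \ref{lem:separate} give the following correspondence.

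\begin{theorem}\label{thm:canon}
The $\beta\eta$-classes of proofs of $F$ are in bijection with the closed values of type $F$. A proof in the class of a given closed value can be computed.
\end{theorem}

\begin{example}\label{ex:counts}
We verify Figure~\ref{fig:intro}, omitting the shapes from values. For $F_1$ only one value of type $b$ is available, so the outermost table is constant. For $F_2$ it may depend on any of infinitely many queries.

Let $f$ and $p$ be the hypotheses of $F_3$. By induction, in a query $f(\lambda x.\varphi)$ the table $\varphi$ can depend only on $p(x)$, so that this query has no free variable of type $a$. There are four such queries, and $2^{2^4}$ Boolean functions of them.

Let $f$ and $r$ be the hypotheses of $F_4$. Put $q_0(x)=r(x,x)$ and $q_{i+1}(x)=f(\lambda y.\varphi)$, where $\varphi$ is the conjunction of the outcomes of $r(x,y)$ and $q_i(y)$. The outermost table may depend on any of the distinct queries $f(\lambda x.q_i(x))$.

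For $G_{k,l}$ there are $k$ queries with $l$ outcomes each. A second value of type $c$ is available only on a path where all $l$ outcomes appear. This is impossible if $k<l$. If $k=l$ it happens for $l!$ assignments, and each of them offers exactly two values.
\end{example}

\section{Thin objects}\label{sec:thin}

In this section we prove the pumping theorem. We state it for all objects, and not only for closed values, since this is needed in Section~\ref{sec:subst}.

\begin{definition}
The \emph{sort} of an object records its type and whether it is a head, a query, a value, an abstraction or an $X$-table. Two objects are \emph{siblings} if they have the same sort and the same parameters. An object is \emph{thin} if it has finitely many siblings. It is \emph{generic} if all its parameters are variables, in which case they are exactly its free variables.

A \emph{direct path} is a sequence $o_0,\dots,o_k$ in which $o_{i+1}$ is a child of $o_i$ and none of $o_0,\dots,o_{k-1}$ is a name.
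\end{definition}

There are at most $4n$ sorts of ordinary objects. Every object can be made generic by a renaming, and renamings preserve thinness and direct paths. On a direct path, a query other than $o_0$ is the child of a table.

\begin{lemma}\label{lem:replace}
Let $o'$ be a child of an object $o$ which is not a name, and let $Y$ be a set of name variables not bound in $o$. Let $o''$ have the sort of $o'$, with $\pars(o'')\subseteq\pars(o')\cup Y$. If $o$ is a table, assume that $o''$ does not occur in it. If $o'$ is a query, assume that $\pars(o')\subseteq\pars(o'')$.

Then some object $o^*$ of the sort of $o$ has the child $o''$ and satisfies $\pars(o^*)\subseteq\pars(o)\cup Y$. Moreover, $\pars(o')\subseteq\pars(o'')$ implies $\pars(o)\subseteq\pars(o^*)$.
\end{lemma}
\begin{proof}
If $o$ is ordinary, we replace the child. Otherwise let $T$ be a reduced tree for $o$. If $o'$ is a value, we relabel by $o''$ all the leaves labelled $o'$. This is injective on values, so the table depends on the same queries. If $o'$ is a query, we take $T[o''/o']$. The query $o''$ is local, and its parameters are allowed wherever those of $o'$ are. We conclude by Lemma~\ref{lem:subst}.
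\end{proof}

\begin{corollary}\label{cor:thin}
Every object on a direct path from a thin object is thin.
\end{corollary}
\begin{proof}
Take $Y=\emptyset$. All but finitely many siblings of $o'$ are children of siblings of $o$, and an object has finitely many children.
\end{proof}

The first item of the next lemma is the stretching argument of Ben-Yelles~\cite{BY,Hindley}. The second accounts for the difference between $F_3$ and $F_4$.

\begin{lemma}\label{lem:loops}
Let $o_0,\dots,o_k$ be a direct path with $k\geq1$, where $o_0$ is thin and ordinary.
\begin{enumerate}
\item If none of $o_1,\dots,o_k$ is a query, then $o_0$ and $o_k$ have different sorts.
\item If $o_0$ and $o_k$ are queries of the same type, then no parameter of $o_k$ which is local for the table $o_{k-1}$ has the type of a parameter of $o_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $o_0$ is generic. Let $Y=\pars(o_0)$, and let $\hat o$ be a sibling of $o_0$ of maximal depth. An object at least as deep as $\hat o$ occurs in no table on the path.

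1. If the sorts agree, we replace $o_k$ by $\hat o$ and we apply Lemma~\ref{lem:replace} successively to $o_{k-1},\dots,o_0$. The result has its parameters in $Y$ and contains $\hat o$ properly. It is thus a sibling of $o_0$ deeper than $\hat o$, a contradiction.

2. Suppose that a local parameter $s$ of $o_k$ has the type of $z\in Y$. Let $q^*$ be obtained from $\hat o$ by renaming $z$ to $s$. It is local for $\varphi=o_{k-1}$, and it is at least as deep as $\hat o$. Its parameters are $s$ and variables, so Lemma~\ref{lem:graft} applies with $q=o_k$ and $\gamma$ empty. We obtain a table $\varphi^*$ with the child $q^*$ and
\[
\pars(\varphi)\subseteq\pars(\varphi^*)\subseteq\pars(\varphi)\cup Y .
\]
Applying Lemma~\ref{lem:replace} to $o_{k-2},\dots,o_0$ gives a sibling of $o_0$ with a proper subtree $q^*$. This again contradicts the choice of $\hat o$.
\end{proof}

The third kind of repetition takes place within a single table.

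\begin{lemma}\label{lem:chain}
In a thin table, no query occurs properly in another query of the same type, among the children of the table.
\end{lemma}
\begin{proof}
Suppose otherwise. Consider all siblings $\varphi$ of the table and all pairs of children $q_1,q_2$ of $\varphi$ which are queries of the same type with $q_1$ occurring properly in $q_2$. Choose them so that $q_2$ has maximal depth. The substitution $\sigma=[q_2/q_1]$ is injective by Lemma~\ref{lem:subst}. The query $q^*=\sigma(q_2)$ has the type of $q_2$ and contains $q_2$ properly. By maximality it is not a child of $\varphi$, so it does not occur in $\varphi$.

Let $\beta$ be the path to an active node for $q_2$. By Lemma~\ref{lem:reduced}, $q_1$ is asked on $\beta$, before any other query containing it. Let $\gamma$ be the image under $\sigma$ of the steps of $\beta$ whose queries contain $q_1$. We check the conditions of Lemma~\ref{lem:graft} for $q=q_2$.
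\begin{enumerate}
\item[(a)] The queries of $\gamma$ are distinct and contain $q_2$. An occurrence in $\sigma(q')$ either lies in a copy of $q_2$ or is the image of an occurrence in $q'$. Since no query $q'$ of $\beta$ contains $q_2$, no query of $\gamma$ contains $q^*$.
\item[(b)] The first query of $\gamma$ is $q_2$, which may be asked after $\beta$. A parameter of a later query of $\gamma$, or of $q^*$, is $\sigma(s)$ for a parameter $s$ of the corresponding query of $\beta$, or of $q_2$. If $s$ does not contain $q_1$, then $\sigma(s)=s$ is a parameter of $\varphi$ or is established on $\beta$. If it does, then $s$ is established by an earlier step whose query contains $q_1$, and $\sigma(s)$ is established by the image of that step.
\end{enumerate}
This also shows that grafting adds no parameter. We obtain a sibling of $\varphi$ with the children $q_2$ and $q^*$, contradicting maximality.
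\end{proof}

We now fix the numbers
\[
h=(n^2+2)(8n+1)\qquad\mbox{and}\qquad d=(n+2)^h .
\]

\begin{theorem}[Pumping]\label{thm:pump}
A generic object of depth at least $d$ has infinitely many siblings.
\end{theorem}
\begin{proof}
Consider a direct path from a thin object. All its members are thin by Corollary~\ref{cor:thin}. A query on it after the first position is the child of a table. It is either a variable, which ends the path, or it has a local name as a parameter. In the second case we record its type and the type of one such parameter. By Lemma~\ref{lem:loops}(2) no pair is recorded twice. So there are at most $n^2+1$ such queries, and cutting the path just before them leaves at most $n^2+2$ pieces. In each piece the ordinary objects have distinct sorts by Lemma~\ref{lem:loops}(1), and no two tables are consecutive. Hence the path has at most $h$ members.

It remains to show that a thin generic object whose direct paths have at most $k$ members has depth less than $(n+2)^k$. We use induction on $k$. For $k=1$ the depth is $0$. Let $k>1$ and $D=(n+2)^{k-1}$. The children of a generic ordinary object are generic, so its depth is at most $D$.

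Consider a table. Each child becomes generic after a renaming. Thus a descending path in a child has length less than $D$ as long as it does not go below a parameter. It can go below a parameter only by a step from a local name $q.m.j$ to $q$, which is again a child of the table. The queries entered in this way are nested, so by Lemma~\ref{lem:chain} there are at most $n$ of them. The depth is therefore at most $(n+1)D<(n+2)^k$.
\end{proof}

\section{Substitutes}\label{sec:subst}

In this section we bound the size needed to witness that a deep object exists. The induction has to keep track of two variables: one leads to the deep position, and the other keeps a query local.

By the variables of an object we mean its free variables. The \emph{kind} of a variable records its type, whether it is a name or a query variable and, in an $X$-table, whether it belongs to $X$. Up to renaming, there are finitely many generic objects of bounded size, and finitely many of bounded depth with a bounded number of variables. Both sets can be listed effectively.

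\begin{definition}
A \emph{request} is a triple $(z,j,z')$, where $0\leq j\leq d$ and each of $z,z'$ is a variable or the symbol $*$. An object \emph{meets} it if $z$ occurs at a node at depth at least $j$, and $z'$ occurs at some node. The symbol $*$ is considered to occur at every node.

Let $o$ be a generic object meeting a request. A \emph{substitute} for $o$ and this request is a generic object of the same sort which meets the request and whose variables are among those of $o$. We say that $o$ is \emph{$K$-reducible} if it has a substitute of size at most $K$ for every request it meets.
\end{definition}

\begin{lemma}\label{lem:exists}
There is a number $K$ such that every generic object is $K$-reducible.
\end{lemma}
\begin{proof}
Consider the pairs of a generic object and a request $(z,j,z')$ which it meets. We divide them into finitely many classes according to the sort (forgetting $X$), the number $j$, the kinds of $z$ and $z'$, and whether $z=z'$; here $*$ has a kind of its own. To each pair we associate the vector counting the variables of each kind. By Dickson's lemma, each class has finitely many minimal vectors. Choose a pair for each of them, and let $K$ bound the sizes of the chosen objects.

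The vector of any pair dominates that of a chosen pair in its class. We can then rename the chosen object into the variables of the given one, preserving kinds and matching the requests.
\end{proof}

This proof does not tell us how to find $K$. For that we first show that many objects can be traded for equally many small ones.

\begin{lemma}\label{lem:supply}
There is a monotone computable function $G$, with $G(K,k)\geq K$, which has the following property. Let $o_1,\dots,o_k$ be distinct $K$-reducible generic objects of one sort, and let $y_i$ be a variable of $o_i$ or $*$. Then there are $k$ distinct generic objects of this sort and of size at most $G(K,k)$, each of which contains some $y_i$ and uses only variables of $o_1,\dots,o_k$.
\end{lemma}
\begin{proof}
Suppose first that some $o_i$ has depth at least $d$. Take a substitute of size at most $K$ for the request $(*,d,y_i)$. By Theorem~\ref{thm:pump} it has infinitely many siblings, and we take $k$ of least size. Their size has a computable bound: for each of the finitely many generic objects of size at most $K$ and depth at least $d$, we enumerate its siblings until we have found $k$.

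Suppose next that some $o_i$ has more than $K+k$ variables of one kind. Let $z\neq y_i$ be one of them, and take a substitute of size at most $K$ for $(z,0,y_i)$. At least $k$ of these variables do not occur in it. Renaming $z$ to each of them gives $k$ distinct objects.

In the remaining case the $o_i$ have bounded depth and a bounded number of variables, so their own size has a computable bound.
\end{proof}

\begin{lemma}\label{lem:step}
There is a computable function $H$ with the following property. If $o$ is generic and all generic objects of smaller size are $K$-reducible, then $o$ is $H(K)$-reducible.
\end{lemma}
\begin{proof}
We may assume $K\geq1$. Let $o$ meet $(z,j,z')$, and fix nodes $\nu$ and $\nu'$ which witness the conditions on $z$ and $z'$. A variable is its own substitute. For any other object, a condition witnessed at the root is trivial and can be ignored. We distinguish three cases.

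\medskip\noindent
\textit{Case 1: $o$ is ordinary, or a constant table.}
The children of $o$ are generic. From the child containing $\nu$ we request $z$ at depth $\max(j-1,0)$, and from the child containing $\nu'$ we request $z'$. The remaining parts of the requests are filled with $*$ and $0$. We replace each child by a substitute of size at most $K$. The result has size at most $1+2^nK$.

\medskip
In the other cases $o$ is a non-constant $X$-table $\varphi$. Every query of $\varphi$ contains a generic query of $\varphi$. Indeed, if it is not generic then it has a local parameter $q.m.i$, and we continue with the child $q$.

\medskip\noindent
\textit{Case 2: some generic query of $\varphi$ is not a variable.}
Let $q_1,\dots,q_r$ be all such queries. Each contains a name variable from $X$, and none contains another query. Substitute fresh query variables $u_1,\dots,u_r$ for them in a reduced tree. Every query of the new tree contains a query variable. So the tree computes a generic $U$-table $\psi$, where $U$ is the set of its query variables, and $\psi$ is smaller than $\varphi$.

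We form a request for $\psi$. If $\nu$ lies in no occurrence of any $q_i$, then it survives in $\psi$, and we keep $z$ and $j$. Otherwise $\nu$ lies at depth $j_2$ in an occurrence of some $q_i$ which itself lies at depth $j_1$. In this case we request $u_i$ at depth $\min(j_1,d)$. We also pick a variable $y\in X$ of $q_i$, and a substitute $p$ of size at most $K$ for $q_i$ and $(z,\min(j_2,d),y)$. We \emph{reserve} $u_i$ for $p$. We treat $\nu'$ in the same way, ignoring depth; this may reserve some $u_{i'}$ for a local query $p'$ containing $z'$. Let $\psi'$ be a substitute of size at most $K$ for $\psi$ and the resulting request.

If there are two reservations, we make them compatible. If $p=p'$, we drop the second. If $p\neq p'$ and $u_i=u_{i'}$, we move the second to another of $u_1,\dots,u_r$ which has the same type and occurs in $\psi'$. If there is none, we add a fresh query variable $u^*$ of this type to $U$, we graft it onto $\psi'$ by Lemma~\ref{lem:graft} with $q=u_i$ and $\gamma$ empty, and we reserve $u^*$ for $p'$. The grafted table keeps all the children of $\psi'$, so it meets the same request. Its other children are copies of these with $u^*$ in place of $u_i$, so its size is at most $2K$. We still call it $\psi'$.

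Fix a type, and suppose that $k\leq K$ of the variables $u_1,\dots,u_r$ of this type occur in $\psi'$. Lemma~\ref{lem:supply}, applied to the corresponding queries $q_i$, gives $k$ distinct generic queries of size at most $G(K,K)$. They use only name variables of $\varphi$, and each contains one from $X$. We assign $p$ and $p'$ to the variables reserved for them. At least as many of the $k$ queries differ from $p$ and $p'$ as there are unreserved variables, so we can extend the assignment injectively.

Substitute the assigned queries, one at a time, in a reduced tree for $\psi'$. At each step, every query occurring in the tree contains a query variable or a previously substituted query. The next assigned query contains neither, so Lemma~\ref{lem:subst} applies. The final tree is an $X$-tree, since the assigned queries are local and their parameters are variables. Its table is generic and uses only variables of $\varphi$. It meets the request, because
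\[
\min(j_1,d)+\min(j_2,d)\geq\min(j_1+j_2,d)\geq j .
\]
Its size is at most $2K\cdot G(K,K)$.

\medskip\noindent
\textit{Case 3: all generic queries of $\varphi$ are variables.}
Let $U\subseteq X$ be the set of these variables, and pick $u\in U$. For each outcome $m$ of $u$, follow the edge $m$ at all nodes labelled $u$ in a reduced tree. By Lemma~\ref{lem:reduced}, $u$ now occurs only in names $u.m.i$. We replace these names by fresh variables $\bar y_m$. The tree obtained computes a generic $((U\setminus\{u\})\cup\bar y_m)$-table $\psi_m$, which is smaller than $\varphi$. Every child of $\varphi$ other than $u$ gives a child of some $\psi_m$.

We pass the condition witnessed by $\nu$ to the tables $\psi_m$ as follows.
\begin{itemize}
\item Suppose that $\nu$ lies in a child other than $u$, and choose $\psi_m$ in which this child survives. If $\nu$ is the node $u$ below a name $u.m.i$, we request the corresponding variable of $\bar y_m$ at depth $\max(j-1,0)$. Otherwise we request $z$ at depth $j$.
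\item Suppose that $\nu$ is the child $u$. Then $j\leq1$, and it is enough that $u$ occurs in the substitute. If some $\psi_m$ contains a variable of $\bar y_m$, we request that variable at depth $0$. Otherwise we \emph{postpone} the condition.
\end{itemize}
We treat $\nu'$ in the same way, ignoring depth. Take substitutes $\psi'_m$ of size at most $K$ for the resulting requests. Let $\varphi'$ be computed by asking $u$ and continuing, below the edge $m$, with a reduced tree for $\psi'_m$ in which the names $u.m.i$ are restored. This is a generic $X$-table which uses only variables of $\varphi$. The children of each $\psi'_m$ give children of $\varphi'$, so all conditions which were not postponed hold in $\varphi'$.

Suppose that a condition was postponed. Then no $\psi_m$ contains a variable of $\bar y_m$, so all the $\psi_m$ and $\psi'_m$ are $(U\setminus\{u\})$-tables. If the $\psi'_m$ are not all equal, then $\varphi'$ depends on $u$ and we are done. Assume that they are all equal. Since $\varphi$ depends on $u$, two of the $\psi_m$ differ. By Lemma~\ref{lem:supply} there is a table of size at most $G(K,2)$, over their variables, which differs from the common table $\psi'_m$. We use it below one edge. The other edges retain the common table, which witnesses every condition passed to any $\psi_m$, and now $\varphi'$ depends on $u$.

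In all subcases the size is at most $2+2^{n+1}G(K,2)$. We let $H(K)$ be the maximum of the three bounds.
\end{proof}

\begin{theorem}\label{thm:K}
One can compute a number $K$ such that every generic object is $K$-reducible.
\end{theorem}
\begin{proof}
For $K=1,2,\dots$ we check whether every generic object of size at most $H(K)$ is $K$-reducible. Each check is finite, and by Lemma~\ref{lem:exists} one of them succeeds.

For such a $K$, every generic object is $K$-reducible, by induction on size. Indeed, given a request which it meets, Lemma~\ref{lem:step} provides a substitute of size at most $H(K)$. This has in turn a substitute of size at most $K$, and a substitute of a substitute is a substitute.
\end{proof}

\section{Counting proofs}\label{sec:count}

We now combine the results of the last three sections.

\begin{theorem}\label{thm:count}
Let $K$ be given by Theorem~\ref{thm:K}. Then $\#F=\infty$ iff there is a closed value of type $F$ of depth at least $d$ and size at most $K$. If there is none, $\#F$ is the number of closed values of type $F$ of depth less than $d$.
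\end{theorem}
\begin{proof}
By Theorem~\ref{thm:canon} we have to count the closed values of type $F$. They are generic, and they are the siblings of any one of them. If one has depth at least $d$, then there are infinitely many by Theorem~\ref{thm:pump}. In this case a substitute for the request $(*,d,*)$ is a closed value of depth at least $d$ and size at most $K$. Otherwise they all have depth less than $d$, and there are finitely many.
\end{proof}

Let $\mathsf{tow}(0)=1$ and $\mathsf{tow}(k+1)=2^{\mathsf{tow}(k)}$.

\begin{proposition}\label{prop:tower}
If $\#F$ is finite, then $\#F\leq\mathsf{tow}(2^{O(n^3\log n)})$. For every $k\geq1$ there is a formula of size $O(k)$ with exactly $\mathsf{tow}(k)$ proofs.
\end{proposition}
\begin{proof}
A closed value of depth less than $d$ can be written with a fixed stock of $nd$ variables of each prime type. Suppose that at most $N\geq2$ objects of depth at most $k$ use this stock. Then there are at most $2^N\cdot N^{2^{nN}}$ tables of depth at most $k+1$, and at most $n^2d+2^{O(n)}N^{2^n}$ ordinary objects. Each level thus costs a bounded number of exponentials. So a finite $\#F$ is at most $\mathsf{tow}(O(d))$, and $d=2^{O(n^3\log n)}$.

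For the second claim, let $B_1=\two$ and $B_{k+1}=B_k\imp\two$. By the usual type isomorphisms, $B_k$ is isomorphic to a disjunction of $\mathsf{tow}(k)$ copies of $\top$, which has one closed value for each copy.
\end{proof}

\section{Conclusions and Future Works}

We have solved the counting problem for minimal propositional logic with the full $\eta$-law for disjunction. Grafting shows that a canonical proof of depth at least $d$ is one of infinitely many. The same fact, applied to open objects, supplies the distinct queries needed to shrink a deep proof to a computable size.

Our results can be summarised as follows.

\begin{theorem}[Counting]
Consider formulas built from atoms with $\top$, $\land$, $\lor$ and $\imp$.
\begin{enumerate}
\item The function $F\mapsto\#F\in\mathbb N\cup\{\infty\}$ is computable.
\item If $\#F$ is finite, then one can compute a list containing exactly one proof from each $\beta\eta$-class.
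\item The cardinalities of the hom-sets of the free cartesian closed category with binary coproducts on a set of atoms are computable.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two items follow from Theorems~\ref{thm:canon}, \ref{thm:K} and \ref{thm:count}, since closed values of bounded size or depth can be listed. For the third, morphisms from $A$ to $B$ correspond to $\beta\eta$-classes of proofs of $A\imp B$.
\end{proof}

Two questions remain open.

\textbf{Complexity of finiteness.}
By Proposition~\ref{prop:tower}, the binary expansion of $\#F$ cannot be produced in elementary time. Deciding whether $\#F$ is finite may be much easier. It is PSPACE-hard, already for implication alone~\cite{Hirokawa}. Our algorithm terminates by Dickson's lemma, and we have not bounded its running time.

\textbf{The empty type.}
With \emph{ex falso}, all proofs of $\lnot a$ in a given context are equal. A test $f(x)$ with $x$ of type $\lnot a$ is then independent of $x$, and yet it cannot be moved out of the scope of $x$. Our tables rely on the fact that a test can be moved out of every binder on which it does not depend. Counting the morphisms of the free bicartesian closed category therefore requires a further idea, for which the normal forms of~\cite{BDF,Scherer} are a natural starting point.

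\end{document}
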